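\documentclass[prd,aps,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Sharp bounds on very-high-frequency quasi-periodic oscillations\\ of rotating, non-singular objects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Static, horizonless, non-singular objects have inner stable orbits, which were proposed as sources of quasi-periodic oscillations of up to 25\,kHz. We treat these orbits exactly for arbitrary spin and a general class of mass functions. They exist in every horizonless geometry of the class, and one inequality decides whether they exist for all angular momenta. For the Bardeen, Hayward, and Dymnikova models we find the optimal upper bound on the radial frequency seen at infinity, over all regulators above the static horizon threshold. At $M=2M_\odot$ it is about 4\,kHz without spin and rises to 8--11\,kHz at $a=M$. Close to a degenerate horizon, and without assuming separable motion, orbits trapped in the throat share one radial frequency that tends to zero. The absence of high frequencies therefore does not imply a horizon for a static object. Rotation restores the test: we prove a lower bound on an orbital frequency that remains finite at the horizon threshold.
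\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves and horizon-scale images have turned the existence of horizons into an observational question \cite{CP}. X-ray timing gives independent access to it, since the relativistic precession model \cite{SV} identifies pairs of quasi-periodic oscillations (QPOs) with frequencies of nearly circular geodesics.

Boos and Wunsch \cite{BW} recently applied this idea to static, non-singular metrics whose regulator length $L$ exceeds the value $L_\star$ at which the horizon disappears. They found an $L$-induced innermost stable circular orbit (L-ISCO), largely insensitive to the particle's angular momentum, and assigned to it very-high-frequency QPOs (VHFQPOs) of up to 25\,kHz. They concluded that the absence of such signals implies a horizon. Their model-independent estimates are accurate to a factor of 2--8, and they left the effect of rotation open.

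Several ingredients have a longer history. Stuchl\'ik and Schee \cite{SS} described the inner stable band of the static Bardeen metric, and Ref.~\cite{CK} treats the Hayward case. Delgado, Herdeiro, and Radu \cite{DHR,Delgado} showed that radially stable timelike orbits adjoin any radially stable equatorial light ring, which is a local statement. Epicyclic frequencies of rotating regular metrics were computed in Ref.~\cite{TSA} and applied to black holes, and stable photon orbits of their horizonless versions appear in Ref.~\cite{KG}. Recent work includes a numerical study of inner-band frequencies for static solutions of cubic gravity \cite{ZW} and orbital-frequency tests of black bounces \cite{NL}. The largest epicyclic frequencies of Kerr black holes are discussed in Ref.~\cite{AET}.

Here we obtain four results that, to our knowledge, are new:
\begin{enumerate}
\item A global existence, uniqueness, and stability statement for the L-ISCO at any spin.
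\item A common radial frequency for all orbits trapped near a would-be degenerate horizon, in metrics that need not be of Kerr type.
\item An optimal frequency ceiling for each spin, which shows that rotation raises the VHFQPOs.
\item A frequency floor for rotating objects.
\end{enumerate}
They also correct the conclusions of Ref.~\cite{BW}, whose radial frequency refers to the proper time of the particle and not to the time of a distant observer.

Section~\ref{sec:orbits} derives the frequencies. Section~\ref{sec:models} introduces the models and proves the first two results. Section~\ref{sec:qpo} contains the ceiling and the floor, and Sec.~\ref{sec:conclusions} discusses their scope. We set $G=c=1$. All decimal values are evaluations of explicit formulas.

\section{Stable circular orbits}
\label{sec:orbits}

We work with the metric
\begin{align}
\label{eq:metric}
\dd s^2 ={}& -\frac{\Delta}{\Sigma}(\dd t-a\sin^2\!\theta\,\dd\varphi)^2+\frac{\Sigma\,\dd r^2}{\psi^2\Delta}+\Sigma\,\dd\theta^2 \nonumber\\
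&+\frac{\sin^2\!\theta}{\Sigma}\left[(r^2+a^2)\dd\varphi-a\,\dd t\right]^2
\end{align}
on $r>0$, where $a\ge0$, $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2F$, and
\begin{align}
F=f+\frac{a^2}{r^2}\,,\quad f=1-h\,,\quad h=\frac{2m(r)}{r}>0\,.
\end{align}
The function $\psi(r)$ is positive and tends to one at infinity. For $\psi=1$ this is the G\"urses--G\"ursey metric \cite{GG,BM}.\footnote{For $a\neq0$ the curvature of the usual models is bounded but direction dependent at the ring $\Sigma=0$ \cite{TSA}. All orbits studied here stay away from it.} For $a=0$ it is a general static, spherically symmetric metric in terms of the areal radius. We write $\chi=a/M$, with $M=m(\infty)$, and define the \emph{horizon gap}
\begin{align}
\delta=\min_{r>0}F(r)\,.
\end{align}
The geometry is horizonless exactly when $\delta>0$.

With $T=t-a\varphi$, the equatorial metric becomes
\begin{align}
\dd s^2=-f\,\dd T^2-2a\,\dd T\dd\varphi+r^2\dd\varphi^2+\frac{\dd r^2}{\psi^2F}\,.
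\end{align}
For a circle put $w=\dd\varphi/\dd T$ and $\zeta=r^2w$. Its proper time obeys $\dd\tau^2=D\,\dd T^2$, where
\begin{align}
\label{eq:D}
D=f+2aw-r^2w^2=F-\frac{(\zeta-a)^2}{r^2}\,.
\end{align}
The circle is a geodesic if $\partial_rD=0$ at fixed $w$, that is,
\begin{align}
\label{eq:W}
w^2=W(r)\equiv\frac{f'}{2r}=\frac{m-rm'}{r^3}\,.
\end{align}
It is timelike if $D>0$. In that case $2aw>-f$, so that
\begin{align}
\label{eq:dt}
\frac{\dd t}{\dd T}=1+aw>\frac{1+h}{2}>\frac12\,.
\end{align}
The specific energy $E$ and angular momentum $J$ follow from the metric as
\begin{align}
\label{eq:EX}
X\equiv J-aE=\frac{\zeta-a}{\sqrt D}\,,\quad E=\sqrt D+wX\,.
\end{align}

To find the radial frequency, set $y=r^2$. Normalization of the 4-velocity gives
\begin{align}
\dot y^2=4\psi^2\left[E^2y-2aEX-a^2-f\,(y+X^2)\right],
\end{align}
where a dot denotes $\dd/\dd\tau$. The squared proper frequency of small oscillations is therefore $2\psi^2[f_{yy}(y+X^2)+2f_y]$. Here $f_y=W$, and $D(y+X^2)=\Delta$ by Eq.~\eqref{eq:D}.

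The polar motion separates as in the Kerr metric \cite{Carter}, with Carter constant $Q$:
\begin{align}
\Sigma^2\dot\theta^2=Q-\cos^2\theta\left[a^2(1-E^2)+\frac{J^2}{\sin^2\theta}\right].
\end{align}
The squared proper vertical frequency is thus $(X^2+2aEX+a^2)/r^4$.

A distant observer measures frequencies with respect to $t$. We divide by $\dot t^2=(1+aw)^2/D$ and insert Eq.~\eqref{eq:EX}:
\begin{align}
\Omega_\varphi&=\frac{w}{1+aw}\,,\qquad \Omega_r^2=\frac{\psi^2K}{(1+aw)^2}\,,\label{eq:freq}\\
\Omega_\theta^2&=\frac{h(\zeta-a)^2+F\zeta^2}{r^4(1+aw)^2}\,.\label{eq:vert}
\end{align}
The function $K$ has two useful forms,
\begin{align}
K&=rFW'+4w^2D\label{eq:K1}\\
&=FS-\frac{4w^2(\zeta-a)^2}{r^2}\,,\label{eq:K2}
\end{align}
with
\begin{align}
S=\frac{(r^4W)'}{r^3}=\frac{m-rm'-r^2m''}{r^3}\,.
\end{align}
The first form will give stability and the second the ceiling. For $m=M$ and $\psi=1$ we recover the Kerr ratios
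\begin{align}
\Omega_r^2/\Omega_\varphi^2&=1-6M/r+8aw-3a^2/r^2\,,\nonumber\\
\Omega_\theta^2/\Omega_\varphi^2&=1-4aw+3a^2/r^2\,.
\end{align}

The precession model predicts lines at $f_U=\Omega_\varphi/2\pi$ and $f_L=(\Omega_\varphi-\Omega_r)/2\pi$. Equation~(8) of Ref.~\cite{BW} omits the factor $1/\dot t^2$ from $\Omega_r^2$, although its $\Omega_\varphi$ refers to $t$. For the Schwarzschild metric it yields $\Omega_r^2/\Omega_\varphi^2=(r-6M)/(r-3M)$ in place of $1-6M/r$. On the L-ISCOs of the three main examples of that paper, $\dot t$ exceeds five.

\section{Non-singular compact objects}
\label{sec:models}

\subsection{Prototypical examples}

We require three properties of the mass function.
\begin{itemize}
\item[(C1)] It is smooth and non-decreasing, with $m=\OO(r^3)$ at the origin. At infinity $m\to M$ and $rm'\to0$.
\item[(C2)] There are radii $r_0<r_1$ such that $W<0$ on $(0,r_0)$, $W(r_0)=0$, $W'>0$ on $[r_0,r_1)$, and $W'<0$ on $(r_1,\infty)$.
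\item[(C3)] $S>0$ for $r\ge r_0$.
\end{itemize}
These describe a repulsive core surrounded by a rotation curve with a single peak. Circular equatorial geodesics require $r\ge r_0$, and $h$ is maximal at $r_0$. The ceiling of Sec.~\ref{sec:ceiling} needs one more property.
\begin{itemize}
\item[(C4)] $\Gamma\equiv4M^2S/h^3$ is non-increasing for $r\ge r_0$.
\end{itemize}

The Bardeen \cite{Bardeen}, Hayward \cite{Hayward}, and Dymnikova \cite{Dymnikova} models have $\psi=1$ and $m=M\mu(x)$ with $x=r/L$. Appendix~\ref{app} verifies (C1)--(C4) for all three, and Table~\ref{tab:models} lists their constants. Subscripts 0 and 1 denote values at $r_0$ and $r_1$, and we write $\eta=rm'/m$. The static horizon threshold is $L_\star=2M\mu_0/x_0$, so that $h_0=L_\star/L$.

\begin{table}[t]
\begin{tabular}{lccc}\hline\hline
 & Bardeen & Hayward & Dymnikova\\ \hline
$\mu(x)$ & $x^3/(1+x^2)^{3/2}$ & $x^3/(1+x^3)$ & $1-e^{-x^3}$\\
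$x_0$ & $\sqrt2$ & $2^{1/3}$ & 1.239\\
$x_1$ & 2 & $5^{1/3}$ & 1.580\\
$\mu_0$ & $(2/3)^{3/2}$ & $2/3$ & 0.851\\
$\sqrt{\Gamma_0}$ & $3/2$ & $3/2$ & 1.601\\
$L_\star/2M$ & 0.385 & 0.529 & 0.687\\
$L_1/2M$ & 0.429 & 0.609 & 0.858\\
$\chi_c$ & 0.572 & 0.722 & 0.953\\ \hline\hline
\end{tabular}
\caption{Constants of the three models. The last two rows are defined in Eqs.~\eqref{eq:L1} and \eqref{eq:chic}.}
\label{tab:models}
\end{table}

\subsection{Existence of the L-ISCO}

Let $w_1=\sqrt{W(r_1)}$ and
\begin{align}
D_1=f(r_1)+2aw_1-r_1^2w_1^2\,.
\end{align}
We call a timelike circular equatorial geodesic with $r_0\le r<r_1$ an L-ISCO.

\medskip\noindent\textbf{Result 1.} \emph{Assume (C1)--(C3) and $\delta>0$. For every spin and every $\psi$:}
\begin{itemize}
\item[(a)] \emph{L-ISCOs exist and form one connected family, along which $J$ is strictly monotonic.}
\item[(b)] \emph{All of them are radially and vertically stable.}\footnote{For $a=J=0$ the particle is at rest and $\Omega_\theta=0$, as spherical symmetry demands.}
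\item[(c)] \emph{If $D_1\le0$, there is exactly one L-ISCO for each real $J$. If $D_1>0$, then $J$ is bounded above on the stable circular equatorial orbits in any bounded region.}
\end{itemize}

We first single out one orbit. By (C1) and (C3), $r^2\sqrt W$ increases from zero to infinity on $[r_0,\infty)$. Hence there is a unique circular geodesic with $\zeta=a$. We call it the \emph{principal orbit} and label it by $p$. Since
\begin{align}
F'=\frac{2(r^4W-a^2)}{r^3}\,,
\end{align}
it lies at the global minimum of $F$, and $\delta<1$. Equation~\eqref{eq:D} gives $D_p=\delta$, so the orbit is timelike.

Next, for $|w|\le w_1$ let $r(w)\in[r_0,r_1]$ solve $W=w^2$. Since $\partial_rD=0$ along this curve,
\begin{align}
\label{eq:concave}
\frac{\dd D}{\dd w}=2(a-\zeta)\,,\quad \frac{\dd\zeta}{\dd w}=r^2+\frac{4rw^2}{W'}\ge r_0^2\,.
\end{align}
Thus $D(w)$ is strictly concave, and the L-ISCOs form an interval $I=\{|w|<w_1:D>0\}$.

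If $r_p<r_1$, then $I$ contains $w_p$. If $r_p\ge r_1$, we follow the branch $w=\sqrt W$ from $r_1$ to $r_p$. There $\zeta\le a$ and $w'\le0$, so $\dd D/\dd r=2(a-\zeta)w'\le0$. It follows that
\begin{align}
\label{eq:outer}
r_p\ge r_1\quad\Longrightarrow\quad D_1\ge\delta>0\,.
\end{align}
In both cases $I$ is non-empty. On $I$, Eqs.~\eqref{eq:EX} and \eqref{eq:concave} give
\begin{align}
\frac{\dd X}{\dd w}=\frac{1}{\sqrt D}\frac{\dd\zeta}{\dd w}+\frac{(\zeta-a)^2}{D^{3/2}}>0\,,\quad \dd E=w\,\dd X\,.
\end{align}
Hence $\dd J=(1+aw)\dd X$ is positive, which proves (a). Part (b) follows from Eqs.~\eqref{eq:vert} and \eqref{eq:K1}, because $h$, $F$, $W'$, and $D$ are positive.

For (c) we use
\begin{align}
\label{eq:J}
J=\frac{(1+aw)(\zeta-a)}{\sqrt D}+a\sqrt D\,.
\end{align}
At a zero of $D$ one has $(\zeta-a)^2=\Delta>0$, so $J$ diverges there with the sign of $\zeta-a$. If $D_1\le0$, then also $D(-w_1)=D_1-4aw_1\le0$. Both ends of $I$ are then zeros of $D$, and $J$ maps $I$ bijectively onto $\mathbb R$.

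Conversely, take stable orbits at bounded radii with $J\to+\infty$. A subsequence converges to a point $(r,w)$ with $D=0$, $\zeta>a$, and $K\ge0$. Equation~\eqref{eq:K1} forces $W'\ge0$, so $r\le r_1$. By Eq.~\eqref{eq:concave}, $D$ decreases between this $w$ and $w_1$. Hence $D_1\le0$, which completes the proof.

For the static examples, $D_1\le0$ is equivalent to
\begin{align}
\label{eq:L1}
L\le L_1=M\mu_1(3-\eta_1)/x_1\,.
\end{align}
The Bardeen value $L_1=0.85865M$ agrees with the light-ring threshold of Ref.~\cite{SS}.

With rotation, the conditions $\zeta=a$ and $F=\delta$ at $r_p$ read
\begin{align}
\label{eq:principal}
a^2=r_p\,m(1-\eta)\,,\quad (1-\delta)\,r_p=m(1+\eta)\,.
\end{align}
At $\delta=0$ they give $\chi^2=\mu^2(1-\eta^2)$. In all three models $\mu$ increases and $\eta$ decreases with $x$. At the horizon threshold we therefore have $r_p<r_1$ exactly when
\begin{align}
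\label{eq:chic}
\chi<\chi_c=\mu_1\sqrt{1-\eta_1^2}\,.
\end{align}
For $\chi<\chi_c$ and small $\delta>0$, concavity gives $D_1<0$, and every angular momentum has its L-ISCO. For $\chi_c<\chi<1$ and small $\delta>0$, Eq.~\eqref{eq:outer} shows that this property is lost.

\subsection{Model-independent approach}
\label{sec:throat}

Near the horizon threshold we can dispense with the form \eqref{eq:metric}. Consider the family
\begin{align}
\label{eq:general}
\dd s^2={}&-C(\xi^2+\epsilon^2)\dd t^2+\frac{A\,\dd\xi^2}{\xi^2+\epsilon^2}\nonumber\\
&+B\,\dd\theta^2+\varrho^2(\dd\varphi-\omega\,\dd t)^2\,.
\end{align}
The five functions are smooth in $(\xi,\theta,\epsilon^2)$ near $\xi=\epsilon=0$. The functions $A$, $B$, and $C$ are positive, and $\varrho$ vanishes on the axis and only there. We assume that at $\xi=\epsilon=0$ the quantities
\begin{align}
\label{eq:rigid}
\nu=\sqrt{C/A}\,,\quad \Omega_H=\omega\,,\quad k=\partial_\xi\omega/\nu
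\end{align}
are independent of $\theta$. This is the standard structure of a regular degenerate horizon \cite{KLR}. We assume no field equations, reflection symmetry, or separability.

The rotating examples belong to this class. At threshold $\Delta''=2r^2S>0$ and $\partial_L\Delta>0$, so we may write $\Delta=\xi^2+\epsilon^2$ near $r_p$, with $\epsilon^2$ replacing $L$. Then $C/A=(\psi\xi')^2/\mathcal A$ and $\omega=a(r^2+a^2-\Delta)/\mathcal A$, where $\mathcal A=(r^2+a^2)^2-\Delta a^2\sin^2\theta$. The angle enters only at order $\Delta$, as required.

Let $\xi=\epsilon\tan\sigma$, denote the canonical momenta by $p_\sigma$ and $p_\theta$, and define at $\xi=\epsilon=0$
\begin{align}
\MM^2=A\left(1+\frac{J^2}{\varrho^2}+\frac{p_\theta^2}{B}\right).
\end{align}

\noindent\textbf{Result 2.} \emph{Fix $J\ne0$ and initial values of $(\sigma,p_\sigma,\theta,p_\theta)$ with $\MM>|kJ|$. As $\epsilon\to0$, and over any fixed number of periods, the timelike geodesic obeys}
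\begin{align}
\sin(\sigma+\sigma_0)&=u_0\sin(\nu\epsilon\,t+\phi_0)+\OO(\epsilon)\,,\label{eq:iso}\\
\dd\varphi/\dd t&=\Omega_H+\OO(\epsilon)\,,\label{eq:corot}
\end{align}
\emph{with constants $\sigma_0$, $u_0$, and $\phi_0$. If $k^2\varrho^2\le A$ at $\xi=\epsilon=0$, then all initial data qualify. In that case, for each $J\neq0$ and small enough $\epsilon$, there is a circular geodesic at $\xi=\OO(\epsilon)$ that locally minimizes the energy at fixed $J$.}
\medskip

The leading radial frequency $\nu\epsilon$ is thus independent of angular momentum, amplitude, and inclination. Our derivation uses the near-horizon scaling of Bardeen and Horowitz \cite{BH}. The limiting system is a charge in global AdS$_2$, known from the extremal Kerr throat \cite{KL}. Here the global time of that throat is tied to the clock of a distant observer.

Solving the mass-shell condition for $E$ gives the Hamiltonian for evolution in $t$. Expanding its coefficients and using Eq.~\eqref{eq:rigid}, we find
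\begin{align}
H&=\Omega_HJ+\nu\epsilon\,(H_0+\epsilon H_1)\,,\\
H_0&=kJ\tan\sigma+\sqrt{p_\sigma^2+\MM^2\sec^2\sigma}\,.
\end{align}
The remainder $H_1$ is smooth down to $\epsilon=0$ for $|\sigma|<\pi/2$ and $0<\theta<\pi$.

The flow of $H_0$ conserves $\MM$, which bounds $p_\theta$ and keeps $\theta$ away from the axis. Moreover $H_0\ge(\MM-|kJ|)\sec\sigma$, which bounds $\sec\sigma$ and then $p_\sigma$. The limiting orbit therefore stays in a compact set.

Define $Z>0$ and $\sigma_0$ by $Z\cos\sigma_0=H_0$ and $Z\sin\sigma_0=kJ$. In the time $\hat t=\nu\epsilon t$, Hamilton's equation gives
\begin{align}
\left(\frac{\dd\sigma}{\dd\hat t}\right)^2=1-\frac{\MM^2}{Z^2\cos^2(\sigma+\sigma_0)}\,.
\end{align}
For $u=\sin(\sigma+\sigma_0)$ this is
\begin{align}
(\dd u/\dd\hat t\,)^2+u^2=1-\MM^2/Z^2\,.
\end{align}
The only equilibrium in $(\sigma,p_\sigma)$ has $\sin\sigma=-kJ/\MM$, where $Z=\MM$ and $u=0$. Every other solution is analytic and non-constant, so it obeys $\dd^2u/\dd\hat t^2=-u$. Smooth dependence of the flow on $\epsilon$ yields Eq.~\eqref{eq:iso}, and $\dd\varphi/\dd t=\partial H/\partial J$ yields Eq.~\eqref{eq:corot}.

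Finally, $k^2\varrho^2\le A$ implies $\MM^2\ge A+k^2J^2$. The bounds above then make the set $\{H_0\le\min H_0+1\}$ compact. For small $\epsilon$, the minimum of $H_0+\epsilon H_1$ on this set lies in its interior. That minimum is the required circular geodesic.

Result 2 also covers the Simpson--Visser wormhole \cite{Simpson}, for which Ref.~\cite{BW} reports no inner orbit. The orbit lies on the throat. Indeed, $V=(1-2M/R)(1+J^2/R^2)$ with $R=\sqrt{r^2+L^2}$ has $V'(0)=0$ and
\begin{align}
V''(0)=2\left[ML^2+(3M-L)J^2\right]/L^5\,,
\end{align}
which is positive for every $J$ when $2M<L\le3M$.

\section{Quasi-periodic oscillations}
\label{sec:qpo}

\subsection{Frequency ceiling}
\label{sec:ceiling}

We return to the metric \eqref{eq:metric}, with $\psi=1$, $m=M\mu(r/L)$, and the range $L>L_\star$ considered in Ref.~\cite{BW}. Define
\begin{align}
\lambda=\frac{L_\star}{L}\,,\quad\beta=\frac{\chi}{2\mu_0}\,,\quad P(h)=h^3(1-h+\beta^2h^2)\,.
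\end{align}
Since $P'=h^2(3-4h+5\beta^2h^2)$, the maximum of $P$ on $[0,1]$ lies at
\begin{align}
h_\beta=\begin{cases}3/\big(2+\sqrt{4-15\beta^2}\big)\,,&\beta^2<1/5\,,\\ 1\,,&\beta^2\ge1/5\,.\end{cases}
\end{align}

\noindent\textbf{Result 3.} \emph{Assume (C1)--(C4) and $L>L_\star$.}
\begin{itemize}
\item[(a)] \emph{The L-ISCO of lowest energy is at rest at $r_0$ and has}
\begin{align}
\label{eq:exact}
2M\Omega_r=\sqrt{\Gamma_0\,\lambda^3(1-\lambda+\beta^2\lambda^2)}\,.
\end{align}
\item[(b)] \emph{Every stable circular equatorial orbit with $\Omega_\varphi\ge0$, at any radius, obeys}
\begin{align}
\label{eq:ceiling}
2M\Omega_r\le\sqrt{\Gamma_0P(h_\beta)}\,.
\end{align}
\emph{This bound is optimal for each spin.}
\item[(c)] \emph{For $\chi\le1$, orbits of either sense obey $2M\Omega_r\le\sqrt{\Gamma_0}/(2\mu_0)$. This bound is also optimal.}
\item[(d)] \emph{For $a=0$, every L-ISCO obeys}
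\begin{align}
\label{eq:static}
2M\Omega_r&\le\sqrt{\Gamma_0\lambda^3(1-\lambda)}\,,\nonumber\\
2M|\Omega_\varphi|&<\lambda\sqrt{1-\lambda}/\mu_0\,.
\end{align}
\end{itemize}

To prove this, note that $F=1-h+\chi^2h^2/(4\mu^2)$. For $r\ge r_0$ we have $\mu\ge\mu_0$, $\Gamma\le\Gamma_0$, and $h\le\lambda<1$. Equation~\eqref{eq:K2} then gives
\begin{align}
\label{eq:chain}
4M^2K\le\Gamma h^3F\le\Gamma_0P(h)\,.
\end{align}
Both inequalities are equalities at $w=0$, where $r=r_0$ and $h=\lambda$. This orbit is timelike because $D=1-\lambda>0$, and it has the lowest energy because $\dd E=w\,\dd X$. This proves (a).

For $w\ge0$ we have $\Omega_r^2\le K$, which gives Eq.~\eqref{eq:ceiling}. By (a), the bound is attained at $\lambda=h_\beta$ if $h_\beta<1$, and is approached as $\lambda\to1$ otherwise. This proves (b).

For either sign of $w$, Eq.~\eqref{eq:dt} gives $(1+aw)^2>h$, and hence
\begin{align}
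(2M\Omega_r)^2\le\Gamma_0h^2(1-h+\beta^2h^2)\,.
\end{align}
The right-hand side is largest for $\chi=1$, where $\beta\ge1/2$. Its derivative with respect to $h$ is then at least $\Gamma_0h(1-h)(2-h)\ge0$, so it is at most $\Gamma_0\beta^2$. Equation~\eqref{eq:exact} approaches this value as $\lambda\to1$, which proves (c).

For (d), we set $a=0$ and differentiate $K=fS-4r^2W^2$:
\begin{align}
K'=fS'-6r^2WW'\,.
\end{align}
On $[r_0,r_1]$ the function $S=\Gamma h^3/4M^2$ decreases and $WW'\ge0$. Thus $K$ is largest at $r_0$, which is the first bound.

The second bound is a case of an estimate that holds for any spin, under (C1)--(C3) alone, whenever $r_p<r_1$. Integrating Eq.~\eqref{eq:concave} from $w_p$ gives $D\le\delta-r_0^2(w-w_p)^2$. Every L-ISCO therefore satisfies
\begin{align}
\label{eq:width}
|w-w_p|<\sqrt\delta/r_0\,.
\end{align}
For $a=0$ we insert $w_p=0$, $\delta=1-\lambda$, and $r_0=2M\mu_0/\lambda$. This completes the proof.

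\begin{table}[t]
\begin{tabular}{lccc}\hline\hline
 & ~$\chi=0$~ & ~$\chi=1/2$~ & ~$\chi=1$~\\ \hline
Bardeen & 3.94 & 5.57 & 11.13\\
Hayward & 3.94 & 4.79 & 9.09\\
Dymnikova & 4.20 & 4.68 & 7.60\\ \hline\hline
\end{tabular}
\caption{The ceiling \eqref{eq:ceiling} on $\Omega_r/2\pi$ in kHz for $M=2M_\odot$, where $1/(4\pi M)=8.078$\,kHz. The values scale as $1/M$.}
\label{tab:ceiling}
\end{table}

Both Eq.~\eqref{eq:exact} and the ceiling increase strictly with $\chi$; see Table~\ref{tab:ceiling}. For the radial mode this answers the question of Ref.~\cite{BW} about the direction in which rotation shifts the VHFQPOs.\footnote{The condition $L>L_\star$ cannot be dropped. At $\chi=1$ the examples are horizonless for every $L>0$. As $L\to0$, both $w_1$ and $D_1$ diverge, and so does the radial frequency $2w_1\sqrt{D_1}/(1+aw_1)$ at $r_1$.}

Without rotation, the maximum lies at $L=\tfrac43L_\star$ for every model in the class. Appendix~\ref{app} shows that in the three examples $\Omega_\varphi$ stays below the same ceiling. Both lines of the precession model therefore obey
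\begin{align}
\label{eq:lines}
\max(f_U,|f_L|)\le\frac{3\sqrt{3\Gamma_0}}{64\pi M}\qquad(a=0)\,,
\end{align}
and $|f_L|$ attains this value. It is 3.6--3.8 times the orbital frequency of the Schwarzschild ISCO, and about one sixth of the 25\,kHz quoted in Ref.~\cite{BW}.

That paper takes $L/2M=0.40$, $0.55$, and $0.70$ for the Bardeen, Hayward, and Dymnikova models. By (d), the largest radial L-ISCO frequencies at $2M_\odot$ are then 2.2, 2.2, and 1.7\,kHz.

Both bounds in Eq.~\eqref{eq:static} vanish as $L\to L_\star$. For $L_\star<L<1.005L_\star$, all L-ISCO frequencies of the three static models lie below the orbital frequency of the Schwarzschild ISCO. These objects have no horizon, yet their L-ISCOs produce no very-high-frequency line.

\subsection{Frequency floor}

Equation~\eqref{eq:corot} indicates that a rotating object cannot lose all of its high frequencies in this way. For the metric \eqref{eq:metric} this can be made quantitative at any horizon gap. Let
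\begin{align}
b=\sup_{r\ge r_0}\frac{m^2(1+\eta)}{M^2}\le2\,,
\end{align}
where the inequality holds because $W\ge0$ means $\eta\le1$.

\medskip\noindent\textbf{Result 4.} \emph{Assume (C1)--(C3), $\delta>0$, and $a>0$, with arbitrary $\psi$. The principal orbit is radially and vertically stable, and}
\begin{align}
\label{eq:floor}
\Omega_{\varphi,p}\ge\frac{\chi(1-\delta)^2}{2bM}\ge\frac{\chi(1-\delta)^2}{4M}\,,\quad\frac{\Omega_{\theta,p}}{\Omega_{\varphi,p}}=\sqrt\delta\,.
\end{align}
\emph{The constant $1/4$ is optimal within the class. If $r_p<r_1$, and in particular if $D_1\le0$, every L-ISCO obeys}
\begin{align}
\label{eq:lock}
|\Omega_\varphi-\Omega_{\varphi,p}|<2\sqrt\delta/r_0\,.
\end{align}

Setting $\zeta=a$ in Eqs.~\eqref{eq:freq}, \eqref{eq:vert}, and \eqref{eq:K2} gives
\begin{align}
\Omega_{\varphi,p}=\frac{a}{r_p^2+a^2}\,,\quad\Omega_{\theta,p}^2=\delta\,\Omega_{\varphi,p}^2\,,\quad K=\delta S>0\,.
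\end{align}
The equation $F=\delta$ reads $(1-\delta)r_p^2+a^2=2mr_p$. Together with Eq.~\eqref{eq:principal} it yields
\begin{align}
r_p^2+a^2\le\frac{2mr_p}{1-\delta}=\frac{2m^2(1+\eta)}{(1-\delta)^2}\,,
\end{align}
which proves Eq.~\eqref{eq:floor}.

For optimality, take $\mu=x^3/(1+x^n)^{3/n}$ with $L>L_\star$. As $a\to0$,
\begin{align}
\frac{\Omega_{\varphi,p}}{\chi}\to\frac{M}{r_0^2}=\frac{(1-\delta)^2}{4M\mu_0^2}\,,
\end{align}
and $\mu_0=(2/3)^{3/n}$ tends to one for large $n$. Finally, Eq.~\eqref{eq:lock} follows from Eqs.~\eqref{eq:dt} and \eqref{eq:width}, since $w_p\ge0$ and
\begin{align}
\Omega_\varphi-\Omega_{\varphi,p}=\frac{w-w_p}{(1+aw)(1+aw_p)}\,.
\end{align}

The floor is strongest at the horizon threshold, where the static test fails. There it reads $f_U\ge8.07\,\chi\,(M_\odot/M)$\,kHz for the whole class. It is about twice as large for the Bardeen model ($b=1$) and the Hayward model ($b=256/243$).

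This gives a corrected horizon test. Suppose that $M$ and $\chi$ are known and that matter on the principal orbit would produce a detectable line. If no orbital line exists above an angular frequency $\Omega_\text{max}$, then the object either has a horizon or satisfies
\begin{align}
\delta\ge1-\sqrt{2bM\Omega_\text{max}/\chi}\,.
\end{align}
As an example take $\chi=1/2$, and let $\Omega_\text{max}=0.109/M$ be the frequency of the Kerr ISCO \cite{BPT}. A null result then excludes all horizonless Bardeen and Hayward geometries with $\delta<0.32$, however close they are to forming a horizon.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the inner stable orbits of horizonless, non-singular objects persist at every spin, and that the sign of $D_1$ decides whether they accommodate every angular momentum. For $L>L_\star$ their radial frequencies have an optimal ceiling that grows with the spin. In the three standard models at $2M_\odot$ and $\chi\le1$, it stays below 12\,kHz.

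Near the horizon threshold, the frequencies of orbits in the throat behave in two distinct ways. The radial frequency tends to zero and becomes the same for all trapped orbits. The orbital frequency approaches the angular velocity of the horizon that is about to form. A search at high frequencies can therefore probe arbitrarily small horizon gaps for rotating objects, but not for static ones.

Results 1, 3, and 4 are exact but restricted to the metric \eqref{eq:metric} and the stated conditions. Result 2 applies to more general metrics but is asymptotic. All four concern test particles and predict frequencies, not amplitudes. Any exclusion based on a null result requires that the inner orbits be populated and visible, and the strong redshift near the threshold will suppress their flux.

We have also not addressed the stability of the background. Stable light rings may trigger instabilities \cite{Cunha}. Horizonless rotating models with $L<L_\star$ contain an ergoregion, which is a further source of instability \cite{Friedman}. The lifetime of these objects and the flux from their inner orbits are the inputs still needed to apply the bounds to data.

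\appendix

\section{Additional details}
\label{app}

Condition (C1) is immediate for all examples. Here we verify the other conditions and the bound on $\Omega_\varphi$ used in Eq.~\eqref{eq:lines}.

\emph{Bardeen and Hayward.} These are the cases $n=2$ and $n=3$ of $\mu=x^3/(1+x^n)^{3/n}$ \cite{FW}. With $z=x^n/(1+x^n)$ one has $\mu=z^{3/n}$, $\eta=3(1-z)$, and
\begin{align}
W&=\frac{M}{L^3}\frac{x^n-2}{(1+x^n)^{1+3/n}}\,,\\
2\Gamma&=\left[1-9(1-z)^2+3nz(1-z)\right]z^{-6/n}\,.
\end{align}
The first line gives (C2), with $x_0^n=2$ and $x_1^n=n+2$. The second is positive for $z\ge z_0=2/3$, which gives (C3) for every $n$. Furthermore,
\begin{align}
2\frac{\dd\Gamma}{\dd z}=\begin{cases}(24-48z+15z^2)/z^4\,,&n=2\,,\\(16-27z)/z^3\,,&n=3\,.\end{cases}
\end{align}
Both expressions are negative on $[2/3,1]$, which gives (C4). In both cases $\Gamma_0=9/4$. Maximizing $z^{6/n}(4-3z)$ gives $b=1$ and $b=256/243$, respectively.

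\emph{Dymnikova.} Put $s=x^3$, so that $\eta=3s/(e^s-1)$. The function $W$ has the sign of $e^s-1-3s$, which changes once, at $s_0\approx1.9038$. Its derivative has the sign of $1+s+3s^2-e^s$. This expression has a double zero at $s=0$ and second derivative $6-e^s$, so it also changes sign once, at $s_1\approx3.943$. This gives (C2). Next,
\begin{align}
2\Gamma=\left[\mu+9s(s-1)e^{-s}\right]/\mu^3
\end{align}
is positive for $s\ge s_0$, which gives (C3) and $\Gamma_0=(3s_0/2-1)/\mu_0^2$.

With $q=27s-9s^2-11$, the inequality $\dd\Gamma/\dd s<0$ is equivalent to
\begin{align}
Y(s)\equiv\frac{q\,(e^s-1)}{27s(s-1)}<1\,.
\end{align}
This is trivial where $q\le0$. At $s_0$ it reduces to $9s_0^2-18s_0+2>0$, which holds because $s_0>1.9$. For $s\ge1.9$ the function $q$ decreases. As long as it is positive we have $s<3$ and $q'/q<-0.9$, so
\begin{align}
\frac{Y'}{Y}&=\frac{q'}{q}+\frac{e^s}{e^s-1}-\frac1s-\frac1{s-1}\nonumber\\
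&<-0.9+1.2-0.8<0\,.
\end{align}
This gives (C4).

\emph{Static orbital frequency.} For $a=0$, a circular orbit is timelike if $h<2/(3-\eta)$. Therefore
\begin{align}
(2M\Omega_\varphi)^2=\frac{h^3(1-\eta)}{2\mu^2}<\frac{4(1-\eta)}{\mu^2(3-\eta)^3}\,.
\end{align}
For $n=2,3$ the right-hand side is at most $4(3z-2)/(27z^6)$, whose maximum lies at $z=4/5$ and is below $0.227$. For the Dymnikova model it is at most $4/(27\mu_0^2)<0.205$. Both numbers are smaller than $27\Gamma_0/256$, which exceeds $0.237$.

\end{document}
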